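\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\title{On the Approximability of Guarding Orthogonal Polygons with Sliding Cameras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding camera is an axis-parallel segment in an orthogonal polygon $P$. It sees every point that can be joined to it by a perpendicular segment within $P$. Biedl et al.\ approximated the minimum number of cameras that guard $P$ within an unspecified constant factor. We give an algorithm with the best possible factor. Namely, we define a constant $\rho^*$ by an extremal problem on segments and give a $(\rho^*+\eps)$-approximation for polygons with holes. Using the Unique Games theorem, we show that factor $\rho^*-\eps$ is NP-hard. Next, we prove $5/2\le\rho^*<9.9$; the exact numerical value remains open. Finally, we show that the problem is NP-complete for polygons without holes, which answers a question of Katz and Morgenstern.
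\end{abstract}

\section{Introduction}
The art gallery problem asks how many guards are needed to see every point of a polygon $P$ with $n$ vertices. For stationary guards in a simple polygon, the worst-case answer is $\lfloor n/3\rfloor$ \cite{Chv}, and it drops to $\lfloor n/4\rfloor$ if $P$ is orthogonal \cite{KKK}. Computing the optimum for a given polygon is NP-hard \cite{LL}.

\paragraph{Sliding Cameras.}
Katz and Morgenstern \cite{KM} proposed guards that move along a horizontal or vertical segment $\gamma$ of an orthogonal polygon and look perpendicular to it. Such a \emph{sliding camera} sees $p$ if $P$ contains a segment from $p$ to $\gamma$ perpendicular to $\gamma$. The \emph{Minimum Sliding Cameras (MSC)} problem is to see all of $P$ with as few cameras as possible. It can be solved in linear time for monotone polygons \cite{BDM} and is NP-hard for polygons with holes \cite{DM}.

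Biedl, Chan, Lee, Mehrabi, Montecchiani and Vosoughpour \cite{BCL} used $\eps$-nets to obtain an $O(1)$-approximation that allows holes. They did not compute the constant. They asked whether it can be improved, whether MSC is APX-hard, and (as in \cite{KM}) whether MSC is polynomial for simple polygons. Bandyapadhyay and Basu Roy \cite{BB} then showed that local search is a PTAS if $P$ is simple or if only horizontal cameras are allowed, but that it can be arbitrarily bad for MSC with holes. For that general case we know of no explicit factor and no inapproximability result.

The closest problem with a known threshold is stabbing rectangles by axis-parallel lines. It has a $2$-approximation \cite{GIK}, which Elbassioni, Gajjala and Ray \cite{EGR} recently proved optimal. Their proof combines the framework of Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV} with OpenAI's proof \cite{UG} of Khot's Unique Games Conjecture \cite{Khot}.

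\paragraph{Our Results.}
We answer all three questions. For the constant $\rho^*$ defined in Section~\ref{sec:prelim} and every fixed $\eps>0$, we show the following.
\begin{enumerate}
\item[(i)] MSC has a deterministic polynomial-time $(\rho^*+\eps)$-approximation, even with holes (Theorem~\ref{thm:alg}).
\item[(ii)] $5/2\le\rho^*<9.9$ (Theorem~\ref{thm:bounds}).
\item[(iii)] Approximating MSC within $\rho^*-\eps$ is NP-hard (Theorem~\ref{thm:hard}).
\item[(iv)] MSC is NP-complete for simple orthogonal polygons (Theorem~\ref{thm:simple}).
\end{enumerate}
Thus our algorithm is optimal unless P${}={}$NP, and MSC is strictly harder to approximate than rectangle stabbing. The algorithm does not need to know $\rho^*$. Only (iii) depends on the recent preprint \cite{UG}; without it, (iii) holds under the Unique Games Conjecture.

\section{Preliminaries}\label{sec:prelim}
Polygons and segments are closed, and $\OPT(P)$, or just $\OPT$, is the minimum number of cameras that guard $P$. We use the discretization of \cite{BCL}. Extending the horizontal (vertical) edges at all reflex vertices cuts $P$ into rectangles, the horizontal (vertical) \emph{slices}. Their horizontal (vertical) midlines are the \emph{slice-segments} and form the set $\Sigma$. A \emph{cross} is the intersection point of a horizontal and a vertical slice-segment, and these two \emph{support} it. We write $X$ for the set of crosses. The set $\Gamma$ of \emph{guard-segments} consists of the maximal axis-parallel segments in $P$ that run along sides of slices. All these sets have polynomial size. A segment \emph{stabs} the perpendicular segments that it intersects, and a set of segments stabs whatever its members stab.

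\begin{lemma}[{\cite[Lemmas 2.1 and 3.2]{BCL}}]\label{lem:discrete}
Some optimal solution is a subset of $\Gamma$. A set $S\subseteq\Gamma$ guards $P$ if and only if it stabs a supporting slice-segment of every cross.
\end{lemma}

\paragraph{Systems and Mixtures.}
A \emph{system} $(H,V)$ consists of a finite set $H$ of disjoint horizontal segments and a finite set $V$ of vertical segments, each stabbed by $H$. For $A\subseteq V$, let $\tau(A)$ be the size of a smallest subset of $H$ that stabs all of $A$. We may assume general position when needed, since lengthening all segments slightly and then perturbing them preserves who stabs whom.

The \emph{system of $P$} has two parts, drawn far apart. One consists of the horizontal guard-segments and the vertical slice-segments. The other consists of the vertical guard-segments and the horizontal slice-segments, rotated by $90^\circ$. We identify this system with $(\Gamma,\Sigma)$.

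A \emph{mixture} for a system is a list $S_1,\dots,S_q$ of subsets of $H$, not all empty. Its \emph{cost} is $C=\frac1q\sum_t|S_t|$. For $v\in V$, let $y(v)$ be the fraction of the list that stabs $v$, and put
\[
 f(\theta)=\tau\bigl(\{v\in V: y(v)>\theta\}\bigr)\qquad(0\le\theta\le1).
\]
The \emph{ratio} of the mixture is
\begin{equation}\label{eq:ratio}
 \rho=\min_{0\le\theta\le1}\frac{f(\theta)+f(1-\theta)}{2C}.
\end{equation}
\emph{We define $\rho^*$ as the supremum of $\rho$ over all systems and all mixtures.}

The function $f$ is non-increasing. Rounding $\theta$ down to a multiple of $1/q$ leaves $f(\theta)$ unchanged and does not increase $f(1-\theta)$. So the minimum in \eqref{eq:ratio} is attained at such a multiple.

\section{An Approximation Algorithm via Thresholds}\label{sec:alg}
We first compute a cheap mixture that covers every cross on average, and then use a threshold to split the crosses between horizontal and vertical cameras. Threshold rounding is known from rectangle stabbing \cite{GIK,KS,ER}, where it is applied to the standard covering LP. Mixtures give a stronger relaxation, which we can solve because the visibility graphs of a system are planar.

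\paragraph{Local Search with Prices.}
Given prices $p(v)\ge0$ for $v\in V$, let $p(S)$ be the total price of the segments stabbed by $S\subseteq H$. The next lemma adds prices to the local-search analysis of \cite{MR,CH}. See \cite{BB} for its use with cameras and \cite{CDRS} for a related extension to maximum coverage.

\begin{lemma}\label{lem:local}
Fix $\eps>0$. Suppose that all prices are multiples of $1/M$ and at most $M$. In time polynomial in $M$ and the size of the system, we can find $S\subseteq H$ such that every $S^*\subseteq H$ satisfies
\[
 (1-\eps)|S|-p(S)\le(1+\eps)|S^*|-p(S^*).
\]
\end{lemma}
\begin{proof}
By Frederickson's theorem on $r$-divisions \cite{Fre}, there is an $r=r(\eps)$ with the following property. The vertices of any $N$-vertex planar graph can be covered by sets $R_i$ of size at most $r$ such that every edge lies within some $R_i$ and $\sum_i|R_i|\le(1+\eps/2)N$.

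Let $F(S)=|S|-p(S)$. Start with $S=\emptyset$, and remove up to $r$ and add up to $r$ segments for as long as this decreases $F$. Each step gains at least $1/M$ and $F\ge-M|V|$, so the running time is polynomial.

Now fix $S^*$. Join two members of $S\cup S^*$ if some vertical segment connects them and meets no other member. This visibility graph is planar and has $N\le|S|+|S^*|$ vertices. Take sets $R_i$ as above, let $I_i$ be the vertices that lie only in $R_i$, and put $S^{(i)}=(S\setminus I_i)\cup(S^*\cap R_i)$. At most $\eps N/2$ vertices lie in no $I_i$, and $\sum_i|S^*\cap R_i|\le|S^*|+\eps N/2$. Hence
\[
 \sum_i\bigl(|S^{(i)}|-|S|\bigr)\le|S^*|-|S|+\eps N.
\]

If both $S$ and $S^*$ stab $v$, then $v$ meets some $h\in S$ and $h^*\in S^*$ that are equal or adjacent. Whenever $h\in I_i$ we have $h^*\in R_i$, so every $S^{(i)}$ stabs $v$. If only $S^*$ stabs $v$, then at least one $S^{(i)}$ does. If only $S$ stabs $v$, then at most one $S^{(i)}$ misses it, because the sets $I_i$ are disjoint. Therefore $\sum_i(p(S^{(i)})-p(S))\ge p(S^*)-p(S)$. By local optimality,
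\[
 0\le\sum_i\bigl(F(S^{(i)})-F(S)\bigr)\le|S^*|-|S|+\eps N-p(S^*)+p(S).\qedhere
\]
\end{proof}

With price $2$ on a set $A\subseteq V$ and price $0$ elsewhere, a local optimum stabs all of $A$. So the lemma also approximates $\tau(A)$ within $1+O(\eps)$.

\paragraph{Finding a Mixture.}
From now on, $\eps\le1/2$ is the reciprocal of a fixed integer. We set the prices by a standard projected subgradient iteration.

\begin{lemma}\label{lem:mixture}
In polynomial time we can find a mixture for the system of $P$ with cost at most $(1+O(\eps))\OPT$ such that $y(\sigma)+y(\sigma')>1$ whenever $\sigma$ and $\sigma'$ support a common cross.
\end{lemma}
\begin{proof}
For $c\in X$ and $S\subseteq\Gamma$, let $d_c(S)$ be $1$ minus the number of slice-segments that support $c$ and are stabbed by $S$. We need a cheap list with $\sum_t d_c(S_t)<0$ for every $c$.

Put $\eta=\eps/|X|$ and $T=16|\Gamma|^3/(\eta\eps^2)$, and start with $\lambda_c=0$ for all $c\in X$. In round $t=1,\dots,T$, price each slice-segment at the sum of $\lambda_c$ over the crosses it supports, and let $S_t$ be the output of Lemma~\ref{lem:local}. Then replace each $\lambda_c$ by $\max\{0,\lambda_c+\eta d_c(S_t)\}$. All prices are polynomially bounded multiples of $\eta$.

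An optimal solution $S^*\subseteq\Gamma$ has $d_c(S^*)\le0$ for all $c$. Since $\sum_c\lambda_cd_c(S)=\sum_c\lambda_c-p(S)$, Lemma~\ref{lem:local} gives
\[
 \sum_c\lambda_cd_c(S_t)\le(1+\eps)\OPT-(1-\eps)|S_t|.
\]
In round $t$, the quantity $\sum_c\lambda_c^2$ grows by at most $2\eta\sum_c\lambda_cd_c(S_t)+\eta^2|X|$. So at the end
\[
 0\le\sum_c\lambda_c^2\le\eta T\bigl(2(1+\eps)\OPT+\eps\bigr)-2\eta(1-\eps)\sum_t|S_t|\le4\eta T|\Gamma|.
\]
It follows that $\frac1T\sum_t|S_t|\le(1+O(\eps))\OPT$, and that $\sum_td_c(S_t)\le\lambda_c/\eta\le2\sqrt{T|\Gamma|/\eta}$ for every $c$.

Append $K=\lfloor2\sqrt{T|\Gamma|/\eta}\rfloor+1$ copies of $\Gamma$ to the list. As $d_c(\Gamma)=-1$, all the sums become negative. The cost grows by at most $K|\Gamma|/T\le\eps$.
\end{proof}

It remains to round this mixture. We will see in Section~\ref{sec:bounds} that $\rho^*$ is finite.

\begin{theorem}\label{thm:alg}
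For every fixed $\eps>0$, MSC has a polynomial-time $(\rho^*+\eps)$-approximation algorithm on orthogonal polygons with holes.
\end{theorem}
\begin{proof}
Take the mixture from Lemma~\ref{lem:mixture}, with length $q$ and cost $C$. For every $\theta\in\{0,1/q,\dots,1\}$, use Lemma~\ref{lem:local} to stab near-optimally the vertical slice-segments with $y>\theta$ and the horizontal slice-segments with $y>1-\theta$. Call the resulting set of cameras $S(\theta)$, and return the smallest one.

The two $y$-values at any cross sum to more than $1$, so every $S(\theta)$ guards $P$ by Lemma~\ref{lem:discrete}. Also, $\tau$ is additive over the two parts of the system, so
\[
 |S(\theta)|+|S(1-\theta)|\le(1+O(\eps))\bigl(f(\theta)+f(1-\theta)\bigr).
\]
By \eqref{eq:ratio}, the output has size at most $(1+O(\eps))\rho^*C\le(1+O(\eps))\rho^*\OPT$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Bounds on $\rho^*$}\label{sec:bounds}
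\paragraph{An Explicit $\eps$-Net.}
For the upper bound we construct a net with a small constant. The selection rule is that of winnowing \cite{SWA}, and the analysis is in the spirit of Clarkson and Shor \cite{CS}. Let $\alpha=3+39/e^3<4.95$.

\begin{lemma}\label{lem:net}
If $|H|=m$ and every member of $V$ meets at least $k$ members of $H$, then $\tau(V)\le(\alpha+o(1))\,m/k$, where the $o(1)$ term depends only on $k$ and vanishes as $k\to\infty$.
\end{lemma}
\begin{proof}
Assume that all endpoints in $H$ have distinct $x$-coordinates. Add $k$ long auxiliary segments above the system and $k$ below it. A \emph{window} is a set of $k$ segments that are consecutive on some vertical line. Give every segment an independent uniform rank in $[0,1]$, and select each member of $H$ that has the smallest rank in some window. Every $v\in V$ meets all segments of some window, so the selection stabs $V$.

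For $p\in[0,1)$, \emph{mark} the segments of rank less than $p$. Call a member of $H$ \emph{exposed} if it lies in a window without marks, and let $E(p)$ be the expected number of exposed segments. A segment of rank $p$ is selected exactly if it lies in a window whose other members are unmarked. So the expected size of the selection is $\int_0^1E(p)/(1-p)\,dp$, and the integrand is at most $m$.

To bound $E(p)$, sweep a vertical line from left to right and count each segment when it first becomes exposed. At an endpoint of $g\in H$, let $i$ and $j$ be the lengths of the unmarked runs directly above and below $g$. They are independent, with $\Pr[i\ge s]=\Pr[j\ge s]=(1-p)^s$ for $s\le k$.
\begin{itemize}
\item At the left endpoint, new exposures require $g$ to be unmarked. Then $g$ is exposed if $i+j\ge k-1$, which contributes $(1-p)^k(1+(k-1)p)$. Other segments can be newly exposed only if $i+j=k-1$, which contributes at most $(k-1)\,kp^2(1-p)^k$.
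\item At the right endpoint, new exposures require $g$ to be marked. The run above $g$ can be newly exposed only if $i<k\le i+j$. This contributes at most
\[
 p\sum_{i<k}i\cdot p(1-p)^i(1-p)^{k-i}=\tbinom k2p^2(1-p)^k,
\]
and the run below contributes the same.
\end{itemize}
Hence $E(p)\le m(1-p)^k(1+kp+2k^2p^2)$. Substitute $t=kp$ and use the trivial bound on the integrand for $t\le3$. The expected size of the selection is then at most
\[
 \frac mk\left(3+\int_3^k(1-t/k)^{k-1}(1+t+2t^2)\,dt\right).
\]
By dominated convergence, the integral tends to $\int_3^\infty e^{-t}(1+t+2t^2)\,dt=39/e^3$.
\end{proof}

\paragraph{Four Segments.}
The lower bound comes from a very small system.

\begin{lemma}\label{lem:four}
There are mixtures with ratio arbitrarily close to, or above, $5/2$.
\end{lemma}
\begin{proof}
Take $h_1=[1,4]\times\{1\}$, $h_2=[3,4]\times\{2\}$, $h_3=[2,3]\times\{3\}$ and $h_4=[1,4]\times\{4\}$. The lines $x=1,2,3,4$ meet the segments with indices $14$, $134$, $1234$ and $124$, respectively. Every non-empty subset of $H$ is consecutive on one of these lines. So we can let $V$ contain, for each such subset, a vertical segment that meets exactly this subset.

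List each singleton $s$ times and the empty set $s-1$ times, and put $p=s/(5s-1)>1/5$. Then $C=4p$, and $y(v)=jp$ if $v$ meets $j$ segments. Hitting all subsets of size greater than $\theta/p$ requires at least $4-\lfloor\theta/p\rfloor$ segments. Therefore
\[
 f(\theta)+f(1-\theta)\ge8-\lfloor1/p\rfloor=4 ,
\]
and the ratio is at least $1/(2p)$, which tends to $5/2$ as $s\to\infty$.
\end{proof}

\begin{theorem}\label{thm:bounds}
$5/2\le\rho^*\le6+78/e^3<9.9$.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:four}. For the upper bound, take any mixture of length $q$ and cost $C$. For each occurrence of a segment in the list, draw $2\ell$ slightly shifted copies of it. There are $m=2\ell qC$ copies, and each $v$ with $y(v)>1/2$ meets more than $k=\ell q$ of them. Lemma~\ref{lem:net} with $\ell\to\infty$ gives $f(1/2)\le2\alpha C$. Choosing $\theta=1/2$ in \eqref{eq:ratio} yields $\rho\le2\alpha$.
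\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
We show that the ratio of every mixture is a lower bound on the approximability of MSC. As in \cite{EGR}, we build a constant-size constraint problem whose labels are sets of segments, lift it to a hard instance, and draw each variable in a strip of its own. The new difficulty is that the segments of a system have different horizontal extents. No single place in the drawing can then test all of $V$, and a solution could use different thresholds in different places. We prevent this by drawing the system at many scales.

\paragraph{The Transfer Theorem.}
A \emph{labeling problem} has a finite set of labels with non-negative rational costs, variables with non-negative rational weights summing to $1$, and constraints on pairs of distinct variables. The task is to satisfy all constraints at minimum weighted cost. A \emph{lift} of it is a labeling problem with the same labels in which every variable has a \emph{parent} among the original variables, and every constraint is a copy of an original constraint between the parents. A set of label pairs is \emph{connected} if one can move between any two of its members, within the set, by changing one label at a time.

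We use the following special case of the theorem of \cite{KMTV}, as formulated in \cite[Section 4]{EGR}. Its NP-hardness conclusion relies on \cite{UG}.

\begin{lemma}[\cite{KMTV,EGR,UG}]\label{lem:transfer}
Fix a labeling problem with optimum $\kappa$ and with a label that satisfies every constraint regardless of the other label. Let $\mu$ be a rational distribution on labels with expected cost $\ell<\kappa$. Suppose that each constraint has a rational distribution on its satisfying pairs with connected support and both marginals equal to $\mu$. Then for $0<\delta<(\kappa-\ell)/2$ it is NP-hard to distinguish lifts of optimum at most $\ell+\delta$ from lifts of optimum at least $\kappa-\delta$.
\end{lemma}

\paragraph{The Seed Problem.}
Fix a system $(H,V)$ and a mixture with cost $C$ and ratio $\rho>1$. We may assume that the members of $H$ have distinct heights and that each stabs something. We may also assume that $V=\{v_1,\dots,v_k\}$, with $k\ge2$, lies on distinct vertical lines in left-to-right order. The \emph{span} of $h\in H$ is the set of indices $a$ such that $h$ meets the line through $v_a$. It is a non-empty interval.

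Let $D$ be a large constant and $N=k^D$. Consider the complete $k$-ary tree with leaves $1,\dots,N$, and identify each node with its interval of leaves. We work on an $N\times N$ grid of \emph{cells} $(i,j)$, where $i$ is the row and $j$ the column.

For every row $i$ and inner node $J$, create a \emph{horizontal variable} $(i,J)$ of weight $|J|/(2DN^2)$. It passes through the cells $(i,j)$ with $j\in J$, and it has \emph{phase} $a$ at $(i,j)$ if $j$ belongs to the $a$-th child of $J$. Create \emph{vertical variables} $(I,j)$ symmetrically. The weights sum to $1$. The labels are the subsets of $H$, and the cost of a label is its size.

Suppose that a horizontal and a vertical variable pass through a common cell, with phases $a$ and $b$, and that $y(v_a)+y(v_b)>1$. Then we require that the first label stabs $v_a$ or the second label stabs $v_b$. Two such variables share at most one cell, and hence at most one constraint. We call this labeling problem the \emph{seed}.

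\begin{lemma}\label{lem:seed}
The optimum of the seed is at least $\rho C-k^2|H|/D$.
\end{lemma}
\begin{proof}
Fix a feasible labeling. Let $\theta_{ij}$ be the largest $y(v_a)$ such that some horizontal variable with phase $a$ at cell $(i,j)$ fails to stab $v_a$, and let $\theta_{ij}=0$ if there is none. Then the following hold at this cell:
\begin{enumerate}
\item[(H)] Every horizontal variable with phase $a$ and $y(v_a)>\theta_{ij}$ stabs $v_a$.
\item[(V)] Every vertical variable with phase $b$ and $y(v_b)>1-\theta_{ij}$ stabs $v_b$.
\end{enumerate}
The first is the definition of $\theta_{ij}$, and the second follows from the constraints.

Fix a row $i$ and put $m(J)=\min_{j\in J}\theta_{ij}$. Call an inner node \emph{stable} if all its children have the same value of $m$ as the node itself. If $J$ is stable, then every child of $J$ contains a column $j$ with $\theta_{ij}=m(J)$. By (H), the label of $(i,J)$ then stabs every $v_a$ with $y(v_a)>m(J)$. Its size is therefore at least $f(m(J))$, which is at least $f(\theta_{ij})$ for every $j\in J$.

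Along a path from the root to a leaf, $m$ is non-decreasing and takes at most $k+1$ values, so it changes at most $k$ times. Choose a leaf $j$ and one of its $D$ proper ancestors $J$ uniformly at random. With probability at most $k/D$, the value of $m$ changes on the step from $J$ towards $j$. Given that $J$ is unstable, this happens with probability at least $1/k$. So $J$ is unstable with probability at most $k^2/D$.

If the row $i$ is also uniform, then $(i,J)$ is distributed in proportion to the weights, and $(i,j)$ is a uniform cell. As $f\le|H|$, the horizontal variables cost at least
\[
 \tfrac12\bigl(\mathbb E f(\theta_{ij})-k^2|H|/D\bigr).
\]
The same argument, using (V) and the numbers $1-\theta_{ij}$, shows that the vertical variables cost at least $\frac12(\mathbb Ef(1-\theta_{ij})-k^2|H|/D)$. Add the two bounds and apply \eqref{eq:ratio}.
\end{proof}

\paragraph{From Lifts to Polygons.}
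For the next lemma we ignore the weights, so that the cost of a labeling is the sum of its label sizes.

\begin{lemma}\label{lem:polygon}
Given a lift of the seed with unweighted optimum $K$, we can construct in polynomial time an orthogonal polygon $P$ with $K\le\OPT(P)\le K+2N$.
\end{lemma}
\begin{proof}
Draw the cells as unit squares. In the middle third of row $i$, reserve disjoint horizontal strips: one for each horizontal variable whose parent is in row $i$, and one extra strip. In the extra strip draw a thin rectangle, the \emph{service corridor}, through the middle thirds of all columns.

In the strip of a variable with parent $(i,J)$, draw disjoint thin \emph{corridors}, one for each $h\in H$, ordered by the heights in $H$. The corridor of $h$ passes through the middle thirds of exactly those columns of $J$ whose phase lies in the span of $h$. These columns are consecutive. All corridors end in outer thirds of columns. Treat the vertical variables and the columns symmetrically.

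Consider a constraint of the lift, with phases $a$ and $b$. The strips of its two variables cross in the common cell of their parents. There, the horizontal corridors of the segments that stab $v_a$ are consecutive, and so are the vertical corridors of the segments that stab $v_b$. Inside the intersection of the two strips, draw a rectangular \emph{room} that is crossed by exactly these corridors, avoids all others, and has its corners outside all corridors. After removing duplicates, two variables share at most one constraint, so the rooms are disjoint.

Choose all sides of rectangles on distinct lines, and let $P$ be the union of the corridors and rooms. The service corridors form a grid, every other corridor crosses one of them, and every room is crossed by a corridor. So $P$ is a connected orthogonal polygon with holes.

Given a feasible labeling, put a camera along the corridor of every segment in every label, and one along each of the $2N$ service corridors. The latter see all corridors. Each room is crossed by a camera, because its constraint is satisfied, and this camera sees the entire room. Thus $\OPT(P)\le K+2N$.

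Conversely, take any set of cameras that guards $P$. In each room pick a point outside all corridors. The maximal horizontal and vertical segments in $P$ through this point stay in the room, so some camera meets the room. A camera that meets a room either runs along a corridor that crosses this room or is confined to the room. In the second case, replace it by a camera along any corridor that crosses the room. The corridors of variables that now carry cameras define a feasible labeling, so $K\le\OPT(P)$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $\eps>0$, it is NP-hard to approximate MSC within $\rho^*-\eps$ on orthogonal polygons with holes. In particular, factor $5/2-\eps$ is NP-hard.
\end{theorem}
\begin{proof}
Fix a mixture with ratio $\rho>\max\{1,\rho^*-\eps/2\}$, a large $D$ and a small rational $\delta>0$. We apply Lemma~\ref{lem:transfer} to the seed. The label $H$ satisfies every constraint. Let $\mu$ choose $H$ with probability $\delta$, and a uniformly random entry of the mixture otherwise. Its expected cost is $\ell\le C+\delta|H|$.

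For a constraint with phases $a$ and $b$, write the mixture down twice. In the first list put the entries that stab $v_a$ first, and in the second put those that stab $v_b$ last. Since $y(v_a)+y(v_b)>1$, the two entries at any position satisfy the constraint. Pick a uniform position, and replace each of its two entries by $H$ independently with probability $\delta$. Both marginals are $\mu$. The support is connected, since from any pair $(A,B)$ in it we can move to $(H,B)$ and then to $(H,H)$.

By Lemma~\ref{lem:seed}, the seed has optimum $\kappa\ge\rho C-k^2|H|/D$, which exceeds $\ell+2\delta$ for suitable $D$ and $\delta$. So it is NP-hard to distinguish lifts with optimum at most $\ell+\delta$ from lifts with optimum at least $\kappa-\delta$.

We remove the weights by cloning, as in \cite{EGR}. For a lift with $\nu$ variables and optimum $z$, let $Z=\lceil(\nu|H|+2N)/\delta\rceil$. Replace each variable of weight $w$ by $\max\{1,\lceil Zw\rceil\}$ clones, and copy each constraint to all pairs of clones. Giving all clones of a variable the cheapest of their labels preserves feasibility. Hence the unweighted optimum lies between $Zz$ and $Zz+\nu|H|$, and Lemma~\ref{lem:polygon} yields a polygon with $Zz\le\OPT(P)\le Z(z+\delta)$.

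It is therefore NP-hard to approximate MSC within any factor below
\[
 \frac{\rho C-k^2|H|/D-\delta}{C+\delta|H|+2\delta},
\]
and this tends to $\rho$ as $D\to\infty$ and $\delta\to0$.
\end{proof}

\section{NP-Hardness in Simple Polygons}\label{sec:simple}
We reduce from Minimum Vertex Cover on planar graphs of maximum degree $3$, which is NP-hard \cite{GJ}. The reduction in \cite{BCL} starts from the same problem and turns the faces into holes. We instead arrange the graph on the two sides of a vertical spine, so that its cycles are closed by cameras that cross the spine. Let $G$ be the input graph, without isolated vertices, and write $\mathrm{vc}$ for the vertex cover number.

\paragraph{Cutting the Graph into Pieces.}
Take a plane straight-line drawing of $G$ whose vertices have distinct heights. Draw a horizontal line just above and just below every vertex. Join consecutive lines alternately to the right and to the left of the drawing, so that they form one simple curve, unbounded at both ends. This curve cuts the drawing into polynomially many \emph{pieces}: a star around each vertex, and at least one \emph{arc} in each edge.

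Call the crossing points \emph{ports}, and order them along the curve. Each port belongs to one piece on either side of the curve. Two pieces on the same side are disjoint. So either all ports of one precede all ports of the other, or one is \emph{nested} between two consecutive ports of the other.

Give every piece exactly three ports by inserting \emph{dummy} ports immediately next to its existing ones. A dummy belongs to one piece only, and the insertion preserves the property just stated. Place the ports, in order, at heights $10,20,\dots,10M$ on the $y$-axis, and identify each port with its height.

We define a graph $G'$ with a vertex $h_y$ for every port $y$. For each piece with ports $a>b>c$, add three new vertices $g,v_b,v_c$ and the edges
\[
 gv_b,\qquad v_bh_b,\qquad gv_c,\qquad v_ch_c,\qquad\text{and $gh_a$ unless $a$ is a dummy.}
\]
For an arc we are free to make either $a$ or $c$ the dummy. Its two real ports are then joined by a path of length $4$ or $3$, respectively. Since every edge of $G$ contains an arc, we can arrange that every edge becomes a path of odd length between the $g$-vertices of two stars.

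Then $G'$ arises from $G$ by repeatedly subdividing an edge twice, attaching a pendant path with two new vertices, or adding an isolated vertex. The first two operations raise $\mathrm{vc}$ by exactly one. So $\mathrm{vc}(G')-\mathrm{vc}(G)$ is known from the construction.

\paragraph{The Polygon.}
Give the pieces distinct offsets $x_0\in\{10,20,\dots\}$ in order of decreasing $a-c$. A nested piece then has a larger offset than the piece around it. We describe a piece on the right side, using the coordinate $u=x-x_0$; pieces on the left are mirrored. See Figure~\ref{fig:piece}.

The \emph{body} of $P$ is the union of the spine $[-1,1]\times[0,10M+10]$, the niche $[0,3]\times[10M+9,10M+10]$, and five rectangles for each piece. These rectangles start at the $y$-axis and have the following extents:
\[
\begin{array}{l|ccccc}
\text{heights}&[c,a+1]&[b,a+1]&[a,a+1]&[b,b+1]&[c,c+1]\\\hline
\text{up to }u=&2&4&6&5&3
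\end{array}
\]
For each piece we attach three \emph{pockets} to the body, given in $(u,y)$-coordinates. The two lower pockets are $N_b=[3,5]\times[b-1,b]$ and $N_c=[1,3]\times[c-1,c]$. The upper pocket is the union of
\begin{gather*}
 B_1=[1,6]\times[a+1,a+2],\qquad B_2=[0,7]\times[a+2,a+3],\\
 T_c=[0,2]\times[a+3,a+4],\qquad T_b=[3,7]\times[a+3,a+4],
\end{gather*}
and, unless $a$ is a dummy, $T_a=[5,6]\times[a+4,a+5]$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.45]
\filldraw[fill=gray!20,thick] (-3,0)--(1,0)--(1,-1)--(3,-1)--(3,1)--(2,1)--(2,4)--(3,4)--(3,3)--(5,3)--(5,5)--(4,5)--(4,8)--(6,8)--(6,10)--(7,10)--(7,12)--(6,12)--(6,13)--(5,13)--(5,12)--(3,12)--(3,11)--(2,11)--(2,12)--(0,12)--(0,10)--(1,10)--(1,9)--(-3,9);
\draw[dashed] (-3,0.5) node[left]{$h_c$}--(3,0.5);
\draw[dashed] (-3,4.5) node[left]{$h_b$}--(5,4.5);
\draw[dashed] (-3,8.5) node[left]{$h_a$}--(6,8.5);
\draw[dashed] (0,10.5)--(7,10.5) node[right]{$g$};
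\draw[dashed] (1.5,-1)--(1.5,12) node[above]{$v_c$};
\draw[dashed] (3.5,3)--(3.5,12) node[above]{$v_b$};
\fill (2.5,-0.5) circle (0.15) (4.5,3.5) circle (0.15) (0.5,11.5) circle (0.15) (6.5,11.5) circle (0.15) (5.5,12.5) circle (0.15);
\end{tikzpicture}
\caption{One piece, with its cameras (dashed) and witnesses (dots). The distances between ports are not to scale. The spine is to the left, and nested pieces extend to the right between the ports.}
\label{fig:piece}
\end{figure}

For each port $y$ of a piece, no other piece enters the box $[-1,8]\times[y-2,y+6]$. Indeed, a piece on the same side with smaller offset does not reach $u=-1$. A piece with larger offset and ports $a'>b'>c'$ has $y\notin[c',a']$, and it occupies only heights in $[c'-1,a'+5]$. Thus the pockets are disjoint, and each meets the body in a single segment. Every horizontal line meets the body in at most one interval, which contains $x=0$. Hence $P$ is a simple polygon.

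\begin{lemma}\label{lem:simple}
$\OPT(P)=\mathrm{vc}(G')+1$.
\end{lemma}
\begin{proof}
Identify the vertices of $G'$ with cameras as follows. Camera $h_y$ is the maximal horizontal segment through $(0,y+\frac12)$, and $g$ is the horizontal midline of $B_2$. Cameras $v_b$ and $v_c$ are the maximal vertical segments through the pockets at $u=3.5$ and $u=1.5$.

Every rectangle of a pocket is entirely seen by each end of some edge of $G'$. We use $v_bh_b$ for $N_b$, $v_ch_c$ for $N_c$, $gv_c$ for $T_c$, $gh_a$ for $T_a$, and $gv_b$ for $T_b$, $B_1$ and $B_2$. A camera on the $y$-axis sees the body. So this camera, together with any vertex cover of $G'$, guards $P$.

For the converse, assign a \emph{witness} point to every edge of $G'$. The table also gives the maximal horizontal and vertical segments in $P$ through the witness. A camera sees the witness exactly if it stabs one of these two segments.
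\[
\begin{array}{c|c|c|c}
\text{edge}&\text{witness }(u,y)&u\text{-range}&y\text{-range}\\\hline
v_ch_c&(2.5,\ c-0.5)&[1,3]&[c-1,c+1]\\
v_bh_b&(4.5,\ b-0.5)&[3,5]&[b-1,b+1]\\
gv_c&(0.5,\ a+3.5)&[0,2]&[a+2,a+4]\\
gv_b&(6.5,\ a+3.5)&[3,7]&[a+2,a+4]\\
gh_a&(5.5,\ a+4.5)&[5,6]&[a,a+5]
\end{array}
\]
We claim that the edges whose witnesses are seen by any one camera have a common end.

A horizontal camera that sees a witness has its height in $[y-1,y+5]$ for a unique port $y$. If the height is in $[y,y+1]$, then the camera sees only witnesses of edges at $h_y$. Otherwise it is confined to one pocket. A lower pocket has only one witness, and all witnesses of an upper pocket belong to edges at $g$.

A vertical camera sees witnesses of only one piece, because the offsets differ by at least $10$. Suppose that it sees the witness in $N_c$. It can pass above height $c+1$ only if $u\le2$, and then the only other witness it can see is that of $gv_c$. Suppose next that it sees the witness in $N_b$. It cannot pass below $b-1$. It can pass above $b+1$ only if $u\le4$, and then the only other witness it can see is that of $gv_b$. In the remaining case it sees only witnesses of edges at $g$. This proves the claim.

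Finally, some camera must see the point $(2.5,10M+9.5)$ in the niche. This camera is either vertical with $-1\le x\le3$ or horizontal at height at least $10M+9$, so it sees no witness. By the claim, the other cameras yield a vertex cover of $G'$ with at most $\OPT(P)-1$ vertices.
\end{proof}

The construction takes polynomial time, and MSC is in NP by Lemma~\ref{lem:discrete}. We have therefore proved the following.

\begin{theorem}\label{thm:simple}
The decision version of MSC is NP-complete on simple orthogonal polygons.
\end{theorem}

\section{Conclusion}
We have shown that MSC with holes can be approximated within every factor above $\rho^*$ and, unless P${}={}$NP, within no factor below it. For simple polygons the problem is NP-complete, so the PTAS of \cite{BB} cannot be replaced by an exact polynomial-time algorithm unless P${}={}$NP.

The main question left open is the numerical value of $\rho^*$, which we have only placed between $2.5$ and $9.9$. This is now a purely combinatorial question. Any better constant in Lemma~\ref{lem:net} improves the proven guarantee of the same algorithm, and any mixture of ratio above $5/2$ improves the hardness bound. It would also be interesting to know whether the running time can be made practical, since the local search has a large exponent.

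\begin{thebibliography}{99}
\small
\bibitem{BB} S.~Bandyapadhyay and A.~Basu Roy. Effectiveness of local search for art gallery problems. In \emph{WADS 2017}, LNCS 10389, 49--60.
\bibitem{BDM} M.~de Berg, S.~Durocher, and S.~Mehrabi. Guarding monotone art galleries with sliding cameras in linear time. \emph{J. Discrete Algorithms} 44:39--47, 2017.
\bibitem{BCL} T.~Biedl, T.~M. Chan, S.~Lee, S.~Mehrabi, F.~Montecchiani, and H.~Vosoughpour. On guarding orthogonal polygons with sliding cameras. arXiv:1604.07099, 2016. Also in \emph{WALCOM 2017}.
\bibitem{CH} T.~M. Chan and S.~Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. \emph{Discrete Comput. Geom.} 48, 2012.
\bibitem{CDRS} S.~Chaplick, M.~De, A.~Ravsky, and J.~Spoerhase. Approximation schemes for geometric coverage problems. arXiv:1607.06665.
\bibitem{Chv} V.~Chv\'atal. A combinatorial theorem in plane geometry. \emph{J. Combin. Theory Ser. B} 18:39--41, 1975.
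\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{DM} S.~Durocher and S.~Mehrabi. Guarding orthogonal art galleries using sliding cameras: algorithmic and hardness results. In \emph{MFCS 2013}, LNCS 8087, 314--324.
\bibitem{EGR} K.~Elbassioni, R.~Gajjala, and S.~Ray. Tight approximation thresholds for geometric stabbing. arXiv:2607.28062, 2026.
\bibitem{ER} K.~Elbassioni and S.~Ray. Threshold rounding for the standard LP relaxation of some geometric stabbing problems. arXiv:2106.12385.
\bibitem{Fre} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.} 32:826--834, 1977.
\bibitem{GIK} D.~R. Gaur, T.~Ibaraki, and R.~Krishnamurti. Constant ratio approximation algorithms for the rectangle stabbing problem and the rectilinear partitioning problem. \emph{J. Algorithms} 43, 2002.
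\bibitem{KKK} J.~Kahn, M.~Klawe, and D.~Kleitman. Traditional galleries require fewer watchmen. \emph{SIAM J. Algebraic Discrete Methods} 4:194--206, 1983.
\bibitem{KM} M.~J. Katz and G.~Morgenstern. Guarding orthogonal art galleries with sliding cameras. \emph{Int. J. Comput. Geom. Appl.} 21:241--250, 2011.
\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC 2002}.
\bibitem{KS} S.~Kovaleva and F.~C.~R. Spieksma. Approximation algorithms for rectangle stabbing and interval stabbing problems. \emph{SIAM J. Discrete Math.} 20, 2006.
\bibitem{KMTV} A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K. Vishnoi. On LP-based approximability for strict CSPs. In \emph{SODA 2011}.
\bibitem{LL} D.~T. Lee and A.~K. Lin. Computational complexity of art gallery problems. \emph{IEEE Trans. Inform. Theory} 32:276--282, 1986.
\bibitem{MR} N.~H. Mustafa and S.~Ray. Improved results on geometric hitting set problems. \emph{Discrete Comput. Geom.} 44, 2010.
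\bibitem{UG} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{SWA} S.~Schleimer, D.~S. Wilkerson, and A.~Aiken. Winnowing: local algorithms for document fingerprinting. In \emph{SIGMOD 2003}.
\end{thebibliography}

\end{document}
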